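\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\md}{\overline{\Delta}}

\title{A short proof of the bounds on the number of cliques in graphs with a forbidden subdivision or immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can the number of cliques be in an $n$-vertex graph that excludes $K_t$ as a subdivision or as an immersion? For large $t$, Fox and Wei proved the upper bounds $2^{1.817t}n$ and $2^{t+\log_2^2t}n$, respectively. Their proof of the first bound rests on a long optimization, which is completed by computer. We derive both bounds from one counting lemma, proved by a few lines of induction. No computer is needed, and the constant $1.817$ improves to $1.76$.
\end{abstract}

\section{Introduction}

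Counting cliques in graphs with an excluded substructure is a classical topic in extremal graph theory. It goes back to Zykov \cite{Zy}, who extended Tur\'an's theorem by finding the largest number of cliques in a $K_t$-free graph on $n$ vertices. If $K_t$ is excluded as a minor, the number of cliques is only linear in $n$, as shown by Norine, Seymour, Thomas, and Wollan \cite{NSTW} and by Reed and Wood \cite{RW}. Wood \cite{Wo} asked whether the coefficient of $n$ is at most exponential in $t$. Lee and Oum \cite{LO} proved that it is, and Fox and Wei \cite{minor} showed that it equals $3^{2t/3+o(t)}$.

This paper concerns two other containment relations. A \emph{weak $K_t$-immersion} consists of $t$ \emph{end vertices} and $\binom t2$ edge-disjoint paths, one joining each pair of end vertices. It is \emph{strong} if no end vertex is internal to any of the paths. A strong $K_t$-immersion whose paths are internally disjoint is a \emph{$K_t$-subdivision}.

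DeVos et al.\ \cite{Devos} showed that a minimum degree linear in $t$ forces a strong $K_t$-immersion. We use the following form of this result, due to Dvo\v r\'ak and Yepremyan \cite{DY}.
\begin{itemize}
\item[(A)] Every graph of minimum degree at least $11t+7$ contains a strong $K_t$-immersion.
\end{itemize}
Fox and Wei \cite{FW} proved that, for $t$ sufficiently large, an $n$-vertex graph with no strong $K_t$-immersion has at most $2^{t+\log^2t}n$ cliques. Our first theorem contains this bound.

\begin{thm}\label{immerse}
A graph on $n\ge1$ vertices with no strong $K_t$-immersion has at most $2e^8\,t^{1/2+\ln t}\,2^tn$ cliques. For $t\ge200$, this is at most $2^{t+\log^2t}n$.
\end{thm}

As observed in \cite{FW}, such a bound is sharp up to a factor $2^{O(\log^2t)}$ for $n\ge t$. Indeed, join a clique of order $t-2$ completely to an independent set of order $n-t+2$. At most $t-2$ vertices have degree at least $t-1$, so there is not even a weak $K_t$-immersion. The number of cliques is $2^{t-2}(n-t+3)\ge 2^{t-2}n/t$.

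For subdivisions the degree threshold is quadratic in $t$, by a theorem of Bollob\'as and Thomason \cite{BT} and of Koml\'os and Szemer\'edi \cite{KS}. We quote it with the constant given in \cite[Theorem 7.2.1]{Di}.
\begin{itemize}
\item[(B)] Every graph of average degree at least $10t^2$ contains a $K_t$-subdivision.
\end{itemize}
Lee and Oum \cite{LO} showed that an $n$-vertex graph with no $K_t$-subdivision has at most $2^{5t+o(t)}n$ cliques, and remarked that their method gives a constant below $4$. Fox and Wei \cite{FW} lowered the bound to $2^{1.817t+o(t)}n$. Our second theorem is slightly stronger.

\begin{thm}\label{subdiv}
For $t$ sufficiently large, a graph on $n\ge1$ vertices with no $K_t$-subdivision has at most $2^{1.76t}n$ cliques.
\end{thm}

Statements (A) and (B), which are also the starting points of \cite{FW}, are the only results we use without proof.

The earlier proofs list the cliques by the peeling process of Kleitman and Winston \cite{KW}. To reach $1.817$, Fox and Wei add a four-parameter recursion, an optimization over sequences of degrees, a separate count for graphs on $t$ vertices, and a numerical maximization. We replace the peeling process and all of these steps by Lemma \ref{count}. This lemma is an inequality of Kleitman--Winston type with a free parameter, which is rescaled in the induction step. We apply it once for immersions and twice for subdivisions.

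Several ingredients come from earlier work. The plan of the proof of Theorem \ref{subdiv} is that of Lee and Oum \cite{LO}: pass to a dense subgraph, show that all its large subsets miss many edges, and finish with the inequality $\ln^2z\le4z/e^2$. The two greedy embeddings, Lemmas \ref{embedimm} and \ref{embedsub}, are essentially Lemmas 2.1 and 3.1 in the arXiv version of \cite{FW}, and we include their short proofs. Measuring a graph by the excess of its order over $t$ also comes from the immersion argument of \cite{FW}. Shi and Wei \cite{SW} include the vertices already chosen in this excess, which corresponds to our use of closed neighborhoods. An inductive proof of a different Kleitman--Winston bound was given by Buci\'c, Fox, and Pham \cite{BFP}. What is new here is the estimate in Lemma \ref{count}, and the fact that it suffices for both theorems.

\vspace{0.2cm}

\noindent{\bf Organization:} Section \ref{secimm} contains the counting lemma and the proof of Theorem \ref{immerse}. Theorem \ref{subdiv} is proved in Section \ref{secsub}, and Section \ref{secrem} has some remarks. Graphs are finite and simple, $\log$ has base $2$, and $\ln$ has base $e$. We write $|H|$ for the number of vertices of $H$ and $c(H)$ for its number of cliques, including the empty one. A \emph{missing edge} is a pair of distinct nonadjacent vertices. The \emph{missing degree} of a vertex is the number of missing edges containing it, and $\md(H)$ is the maximum missing degree in $H$.

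\section{Counting cliques in graphs with no $K_t$-immersion}\label{secimm}

We first show that a graph with no strong $K_t$-immersion has a vertex of large missing degree. We then prove the counting lemma, which turns information of this kind into a bound on the number of cliques.

\subsection{Clique immersions in dense graphs}

\begin{lem}\label{embedimm}
If $H$ has $t+u$ vertices, where $u\ge1$, and no strong $K_t$-immersion, then $\md(H)\ge1+u/2$.
\end{lem}

\begin{proof}
Suppose that $2(\md(H)-1)<u$, and fix a set $T$ of $t$ vertices. Take the missing edges $xy$ within $T$ in turn. We assign to $xy$ a common neighbor $w\notin T$ of $x$ and $y$ that has not yet been assigned to a missing edge containing $x$ or $y$.

Each missing edge $xx'$ with $x'\ne y$ rules out at most one choice of $w$: the vertex $x'$ if $x'\notin T$, and the vertex assigned to $xx'$ if $x'\in T$. The same holds at $y$. So at most $2(\md(H)-1)<u$ of the $u$ vertices outside $T$ are ruled out, and a choice remains. The paths $xwy$ are edge-disjoint. Together with the edges within $T$ they form a strong $K_t$-immersion, a contradiction.
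\end{proof}

\subsection{A counting lemma}

Let $v$ be a vertex of $H$, with neighborhood $N(v)$ and closed neighborhood $N[v]=N(v)\cup\{v\}$. Splitting the cliques according to whether they contain $v$ gives
\begin{equation}\label{split}
c(H)=c(H-v)+c(H[N(v)])=c(H-v)+\tfrac12\,c(H[N[v]]).
\end{equation}

\begin{lem}\label{count}
Let $t$ be a positive integer, $0<\delta\le1$, and $M\ge2^t$. Suppose that every induced subgraph $J$ of $H$ with $c(J)>M$ satisfies
\[
\md(J)\ge1+\delta(|J|-t).
\]
Then for all real $u\ge0$ with $|H|\le t+u$ and all $z>0$,
\[
c(H)\le2M\sqrt z\,\exp\left(\frac{u}{2z}+\frac{\ln^2z}{2\delta}\right).
\]
\end{lem}

\begin{proof}
Put $q=e^{-\delta}$ and
\[
g(z)=2\sqrt z\,\exp\left(\frac{\ln^2z}{2\delta}\right)=2e^{-\delta/8}\exp\left(\frac{(\ln z+\delta/2)^2}{2\delta}\right).
\]
The second expression shows that $g(z)\ge1$ and $g(qz)=g(z)/z$. We prove that $c(H)\le Mg(z)e^{u/(2z)}$ by induction on $|H|$, for all $u$ and $z$ at once. Note that the hypothesis passes to induced subgraphs.

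If $c(H)\le M$, there is nothing to prove. Otherwise $|H|>t$, and as the bound increases with $u$, we may assume that $u=|H|-t\ge1$. Let $v$ have missing degree at least $1+\delta u$. Then
\[
|N[v]|-t\le u-1-\delta u\le(1-\delta)(u-1)\le q(u-1).
\]
Apply the induction hypothesis to $H-v$ with parameters $u-1$ and $z$, and to $H[N[v]]$ with parameters $q(u-1)$ and $qz$. The two parameters have the same ratio in both cases, so \eqref{split} gives
\begin{align*}
c(H)&\le Me^{(u-1)/(2z)}\left(g(z)+\tfrac12g(qz)\right)\\
&=Mg(z)e^{(u-1)/(2z)}\left(1+\frac1{2z}\right)\le Mg(z)e^{u/(2z)}.\qedhere
\end{align*}
\end{proof}

The factor $n$ in both theorems comes from the following standard observation.

\begin{lem}\label{degen}
Let $G$ have $n\ge1$ vertices, and let $B\ge2$. Suppose that every nonempty induced subgraph of $G$ has a vertex of degree at most $d$, and that every induced subgraph on at most $d$ vertices has at most $B$ cliques. Then $c(G)\le Bn$.
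\end{lem}

\begin{proof}
If $n=1$, then $c(G)=2$. Otherwise, apply \eqref{split} to a vertex of degree at most $d$. By induction, $c(G)\le B(n-1)+B$.
\end{proof}

\subsection{Proof of Theorem \ref{immerse}}

Let $G$ have $n$ vertices and no strong $K_t$-immersion. By (A), every nonempty induced subgraph has a vertex of degree at most $11t+6\le17t$. Let $H$ be an induced subgraph on at most $17t$ vertices. By Lemma \ref{embedimm}, the hypothesis of Lemma \ref{count} holds with $M=2^t$ and $\delta=1/2$. Taking $u=16t$ and $z=t$, we get
\[
c(H)\le2^{t+1}\sqrt t\,\exp(8+\ln^2t)=2e^8\,t^{1/2+\ln t}\,2^t.
\]
Lemma \ref{degen} now gives the first assertion. If $t\ge200$, then $L=\ln t>5.29$, so $\ln(2e^8)+L/2+L^2\le1.44L^2\le L^2/\ln2$. This gives the second assertion. \qed

\section{Counting cliques in graphs with no $K_t$-subdivision}\label{secsub}

Throughout this section $t\ge2$. We call a graph $H$ \emph{dense} if $|H|>t$ and $\md(H)<1+(|H|-t)/100$. One application of Lemma \ref{count} bounds the number of cliques in dense graphs, and a second one reduces the general case to the dense case.

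\subsection{Clique subdivisions in dense graphs}

\begin{lem}\label{embedsub}
If $H$ is dense, has $t+u$ vertices, and has no $K_t$-subdivision, then every set of $t$ vertices spans more than $0.98u$ missing edges.
\end{lem}

\begin{proof}
Let $T$ be a set of $t$ vertices, and let $xy$ be a missing edge within $T$. Each of $x$ and $y$ has at most $\md(H)-1<u/100$ nonneighbors outside $T$. Hence they have more than $0.98u$ common neighbors outside $T$. If $T$ spanned at most $0.98u$ missing edges, we could greedily assign distinct common neighbors outside $T$ to them. This would give a $K_t$-subdivision with $T$ as its set of end vertices.
\end{proof}

\subsection{On the number of cliques in dense graphs}

\begin{lem}\label{dense}
A dense graph $H$ with no $K_t$-subdivision has at most $2^{t+1}\sqrt t\,e^{0.526t}$ cliques.
\end{lem}

\begin{proof}
Write $|H|=t+u$, and put $z=1.96u/t$ and $\delta=z/t$. If $z<1$, then $u<0.52t$, and the trivial bound $c(H)\le2^{t+u}$ suffices. So assume that $z\ge1$.

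By Lemma \ref{embedsub}, every set of $t$ vertices spans more than $zt/2$ missing edges. That is, more than a fraction $z/(t-1)$ of its pairs are missing edges. In particular, $z<t$ and $\delta<1$. Let $J$ be an induced subgraph with $|J|\ge t$. Averaging over its subsets of size $t$, we see that more than a fraction $z/(t-1)$ of the pairs in $J$ are missing edges. Therefore
\[
\md(J)\ge z\,\frac{|J|-1}{t-1}\ge z\,\frac{|J|}{t}=z+\delta(|J|-t)\ge1+\delta(|J|-t).
\]
So Lemma \ref{count} applies with $M=2^t$ and these values of $\delta$, $u$, and $z$. It gives
\[
c(H)\le2^{t+1}\sqrt z\,\exp\left(\frac{t}{3.92}+\frac t2\cdot\frac{\ln^2z}{z}\right).
\]
Since $0\le\ln\sqrt z\le\sqrt z/e$, we have $(\ln^2z)/z\le4/e^2$. The lemma follows, as $z<t$ and $1/3.92+2/e^2<0.2552+0.2707<0.526$.
\end{proof}

\subsection{Proof of Theorem \ref{subdiv}}

Let $G$ have $n$ vertices and no $K_t$-subdivision. By (B), every nonempty induced subgraph has a vertex of degree at most $10t^2$. Let $H$ be an induced subgraph on at most $10t^2$ vertices, and put $M=2^{t+1}\sqrt t\,e^{0.526t}$.

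An induced subgraph $J$ of $H$ with $c(J)>M$ has more than $t$ vertices, and it is not dense by Lemma \ref{dense}. Thus $\md(J)\ge1+(|J|-t)/100$. Lemma \ref{count} with $\delta=1/100$, $u=10t^2$, and $z=t^2$ gives
\[
c(H)\le2Mt\exp(5+200\ln^2t).
\]
By Lemma \ref{degen},
\[
c(G)\le2^te^{0.526t+O(\ln^2t)}n.
\]
As $0.526/\ln2<0.759$, this is at most $2^{1.76t}n$ for $t$ sufficiently large. \qed

\section{Concluding remarks}\label{secrem}

The form of Lemma \ref{count} has a simple explanation. The continuous analogue of the recursion in its proof is $F'(u)=\frac12F(qu)$ with $F(0)=1$, whose solution is
\[
F(u)=\sum_{s\ge0}\frac{(u/2)^s}{s!}\,q^{\binom s2}=\sum_{s\ge0}\frac{(u/(2z))^s}{s!}\cdot z^sq^{\binom s2}.
\]
Up to a constant factor, $g(z)$ is the maximum of $z^sq^{\binom s2}$ over real $s$, and the remaining factors sum to $e^{u/(2z)}$.

Fox and Wei \cite{FW} conjectured that the correct bounds are $2^{t-2}(n-t+3)$ for immersions and $3^{2t/3+o(t)}n$ for subdivisions. The latter would match the construction of Wood \cite{Wo}, which is based on the complement of a perfect matching. We do not prove either conjecture. For subdivisions, the optimal exponential constant lies between $\frac23\log3\approx1.057$ and $1.76$. Our induction stops at graphs on $t$ vertices and bounds their number of cliques by $2^t$, although these graphs miss many edges. Exploiting this is a natural way to try to narrow the gap.

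\end{document}
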